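\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\ges{\gtrsim}
\numberwithin{equation}{section}

\title[Non-convex fractional Faber--Krahn sets]{Non-convex optimal sets in the anisotropic fractional Faber--Krahn inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that optimal sets for the first eigenvalue of an anisotropic
fractional Laplacian need not be convex, in contrast with the local
theory. For every $s\in(0,1)$ and in every sufficiently large dimension
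there is a smooth uniformly convex norm for which no convex set is
optimal. Its Dirichlet form can be taken arbitrarily close to that of
$(-\Delta)^s$. The reason is that optimal sets grow long and thin spikes.
For the sum of one-dimensional fractional Laplacians we find the
leading order of the Faber--Krahn constant in high dimension, and show
that convex sets miss it by a factor independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $s\in(0,1)$, and let $N$ be a norm on $\R^n$. Consider the form
\[
 \E_N(v)=\frac12\iint_{\R^n\times\R^n}
 \frac{(v(x)-v(x'))^2}{N(x-x')^{n+2s}}\,dx\,dx'
\]
and the first Dirichlet eigenvalue of a measurable set $\Omega$,
\[
 \lambda_N(\Omega)=\inf\bigl\{\E_N(v):\ v\in H^s(\R^n),\ \|v\|_2=1,\
 v=0\text{ a.e. outside }\Omega\bigr\}.
\]
We compare the two constants
\[
 \Lambda_N=\inf\{\lambda_N(\Omega):|\Omega|=1\},\qquad
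 \Lambda_N^{\rm conv}=\inf\{\lambda_N(\Omega):|\Omega|=1,\ \Omega\text{ convex}\}.
\]
The first is the best constant in the Faber--Krahn inequality for $\E_N$.
By outer regularity it does not change if only open sets are admitted.
We call $\Omega$ \emph{optimal} if $|\Omega|=1$ and
$\lambda_N(\Omega)=\Lambda_N$.

For the Euclidean norm the optimal sets are balls \cite{AL,FS}.
Goldman, Novaga and Ruffini \cite{GNR} recently proved their stability
with the sharp exponent, improving on \cite{BCV} and extending the local
results of \cite{BDV,GMR}; see also \cite{QFR}. For the local anisotropic
energy $\int N(\nabla v)^2$ the optimal set is again known. It is the Wulff
shape, which is convex, and this follows from convex symmetrization
\cite{AFTL,BFK}.

Much less is known when anisotropy and nonlocality are both present. The
forms $\E_N$ were introduced by Ludwig \cite{Lud2}, who computed their
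limit as $s\uparrow1$. This limit is a Dirichlet integral with constant
coefficients, so its optimal sets are ellipsoids. For the corresponding
fractional perimeter, the determination of the optimal sets was left open
in \cite{Lud1}. Kreuml \cite{Kre} proved that they are star bodies when
the unit ball of $N$ is unconditional and strictly convex, and Cai
\cite{Cai} gave a necessary condition for a convex body to be optimal.
The related one-phase free boundary problem is studied in \cite{RW}.
We know of no earlier result on the convexity of optimal sets for
$\lambda_N$ when $N$ does not come from a scalar product.

All the known cases suggest that optimal sets are convex. Our main result
shows that this is false. We write $\E_s$ for the form with Fourier
multiplier $|\xi|^{2s}$.

\begin{theorem}\label{thm:main}
For every $s\in(0,1)$ and $\eps>0$ there is $n_0=n_0(s,\eps)$ with the
following property. For every $n\geq n_0$ there is a norm $N$ on $\R^n$,
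whose unit ball is smooth and uniformly convex, such that
\begin{equation}\label{eq:close}
 \E_s(v)\leq\E_N(v)\leq(1+\eps)\E_s(v)\qquad\text{for all }v\in H^s(\R^n),
\end{equation}
optimal sets exist, and
\begin{equation}\label{eq:gap}
 \Lambda_N<\Lambda_N^{\rm conv}.
\end{equation}
In particular, no optimal set is convex.
\end{theorem}

It follows that there is no convex symmetrization for $\E_N$: if
rearranging level sets into dilates of a fixed convex body never increased
$\E_N$, that body would be optimal after scaling. Notice that
\eqref{eq:close} compares the forms and not the kernels.

Theorem~\ref{thm:main} is deduced from a description of the optimal sets
for an explicit norm. Write $x=(y,z)\in\R\times\R^{n-1}$. For
$\sigma\in(0,1]$, let $p_\sigma$ be the density of a standard Gaussian
vector in $\R^n$ plus $\sigma g_0e_1$, where $g_0$ is an independent variable with
density $\frac12e^{-|\cdot|}$. We set
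\begin{equation}\label{eq:model}
 N_\sigma(x)=\left(\int_0^\infty r^{n+2s-1}p_\sigma(rx)\,dr\right)^{-1/(n+2s)}.
\end{equation}
This is a norm, see Section~\ref{sec:model}. We call a nonnegative function
\emph{symmetric} if it depends only on $|y|$ and $|z|$ and is nonincreasing
in both. A set is symmetric if its indicator is. Symmetric optimal sets
exist by Lemma~\ref{lem:existence}.

\begin{theorem}\label{thm:shape}
Let $s\in(0,1)$ and $\sigma\in(0,1]$. There is $\delta=\delta(s,\sigma)>0$
such that for every $M\geq1$ there are $T\geq1$ and $n_0$, depending only on $s,\sigma,M$, for which
\begin{equation}\label{eq:shape}
 |\Omega\cap\{|y|>\delta n\}|>0
 \qquad\text{and}\qquad
 |\Omega\cap\{|y|>T\}|\leq e^{-MT}
\end{equation}
whenever $n\geq n_0$ and $\Omega$ is a symmetric optimal set for $N_\sigma$.
Moreover, there is $c=c(s,\sigma)>0$ such that $|\conv\Omega|\geq1+c$ for
all these sets when $n$ is large.
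\end{theorem}

For comparison, the ball of unit volume has radius of order $\sqrt n$.

If the kernel is not required to come from a norm, the loss in
\eqref{eq:gap} can be a fixed factor. We prove this for the operator
$\sum_{i=1}^n(-\partial_i^2)^s$, which generates $n$ independent stable
processes and is a basic example in the theory of stable operators
\cite{RS}. Let $\Lambda_n$ and $\Lambda_n^{\rm conv}$ be the two constants
associated with its multiplier $\sum_i|\xi_i|^{2s}$. For $f\in H^s(\R)$ with
$\|f\|_2=1$, put $[f]^2=\E_s(f)$ and $h(f)=-\int f^2\log f^2$. Then
\begin{equation}\label{eq:kappa}
 \kappa_s=\inf\bigl\{[f]^2e^{2sh(f)}:\ f\in H^s(\R)\text{ compactly supported},\ \|f\|_2=1\bigr\}
\end{equation}
is the best constant in the one-dimensional fractional logarithmic Sobolev
inequality.

\begin{theorem}\label{thm:cyl}
For every $s\in(0,1)$ we have $\Lambda_n\geq n\kappa_s$ for all $n\geq2$, and
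\begin{equation}\label{eq:cyl}
 0<\kappa_s=\lim_{n\to\infty}\frac{\Lambda_n}{n}
 <\liminf_{n\to\infty}\frac{\Lambda_n^{\rm conv}}{n}.
\end{equation}
Optimal sets exist. There is $c=c(s)>0$ such that, for $n$ large, each of
them satisfies $|\conv\Omega|\geq e^{cn}$.
\end{theorem}

These results have limits, which we state plainly. We do not track $n_0$,
and we do not know what happens in low dimension. We do not prove
uniqueness of the optimal sets or an anisotropic version of the stability
estimate of \cite{GNR}. The problem of \cite{Lud1} for the fractional
perimeter is not settled by our method, which relies on the exponential
growth of an eigenfunction.

\subsection*{Strategy of the proof}
Let $u$ be the normalized eigenfunction of a symmetric optimal set. Most
of the mass of $u^2$ sits where $u$ is not small. From this we find a
cylinder of bounded height and radius of order $\sqrt n$ on which
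$u\geq1/2$ (Lemma~\ref{lem:cylinder}). Since $\Lambda_N$ is of order $n^s$,
a Gaussian barrier improves this to $u\geq e^{\gamma n}$ on a smaller
cylinder (Lemma~\ref{lem:growth}).

For the norm $N_\sigma$, a jump of length $\delta n$ in the direction $e_1$
costs only a factor $e^{-C\delta n}$. When $\delta$ is small, the nonlocal
source created by $u$ is therefore still exponentially large at distance
$\delta n$. If the set did not reach that far, adding a piece there would
lower the scale-invariant eigenvalue (Proposition~\ref{prop:length}).

On bounded ranges of $y$, instead, the problem behaves like a local one.
The cross-sections shrink as $|y|$ grows and act as a confining potential.
An Agmon-type argument \cite{Agm} gives decay of $u$ faster than any
exponential. A truncation argument, based on the cutoff identity of
\cite[Lemma~4.1]{GNR}, transfers this decay to the volume
(Proposition~\ref{prop:decay}). A convex body of length $\delta n$ cannot
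lose volume so fast.

Theorem~\ref{thm:cyl} rests on tensorization. The link between Sobolev
inequalities in high dimension and logarithmic Sobolev inequalities is
classical, see \cite{BP}. Here it shows that nearly optimal functions are
nearly extremal for \eqref{eq:kappa} along most coordinate lines. Such
extremals have polynomial tails. This contradicts the exponential bounds
of Bobkov and Nazarov \cite{BN} for unconditional convex bodies.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the existence of optimal sets and the
basic properties of $N_\sigma$. Theorems~\ref{thm:shape} and~\ref{thm:main}
are proved in Section~\ref{sec:shape}, and Theorem~\ref{thm:cyl} in
Section~\ref{sec:cyl}. Appendix~\ref{app:gauss} collects some Gaussian
estimates on balls.

\subsection*{AI disclosure}
This paper was written by an AI model. Its proofs have not been checked by
a human referee or by a proof assistant.

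\section{Preliminaries and notation}\label{sec:prelim}

We put $d=n-1$ and denote by $\xi=(\eta,\zeta)$ the variable dual to
$x=(y,z)$. Unless we say otherwise, the constants $c,C>0$ and those implied
by $\les$ and $\asymp$ depend only on $s$. \emph{In particular they do not
depend on $n$.} We write $\omega_d$ for the volume of the unit ball of $\R^d$
and use that $\omega_d\leq(2\pi e/d)^{d/2}$.

By scaling, every $v\in H^s(\R^n)$ whose support has finite measure satisfies
\begin{equation}\label{eq:FK}
 \E_N(v)\geq\Lambda_N\,|\{v\neq0\}|^{-2s/n}\,\|v\|_2^2.
\end{equation}
For $\E_s$ the best constant in \eqref{eq:FK} is the eigenvalue of the ball
of unit volume \cite{AL,FS}. We refer to this as the Euclidean
Faber--Krahn inequality.

\subsection{Symmetrization and existence}

We call a norm \emph{invariant} if it depends only on $|y|$ and $|z|$. A
\emph{symmetric minimizer} is a symmetric function $u$ with $\|u\|_2=1$,
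$|\{u>0\}|=1$ and $\E_N(u)=\Lambda_N$. It satisfies
\begin{equation}\label{eq:EL}
 \E_N(u,\varphi)=\Lambda_N\int u\varphi
 \qquad\text{for all }\varphi\in H^s(\R^n)\text{ vanishing outside }\{u>0\}.
\end{equation}
The sections of a symmetric set $\Omega$ with $|\Omega|\leq1$ are centered
balls, whose measure is nonincreasing in $|y|$. Hence
\begin{equation}\label{eq:sections}
 |\{z:(y,z)\in\Omega\}|\leq\frac1{2|y|}.
\end{equation}

\begin{lemma}\label{lem:existence}
Let $N$ be an invariant norm. Symmetric optimal sets exist, and each of
them coincides a.e. with $\{u>0\}$ for a symmetric minimizer $u$.
Moreover, $\Lambda_N^{\rm conv}$ is attained by a symmetric convex body.
\end{lemma}

\begin{proof}
In this proof constants may depend on $n$ and $N$. With
$K_\tau=\{N^{-n-2s}>\tau\}$ we have
\[
 \E_N(v)=\int_0^\infty\bigl(|K_\tau|\,\|v\|_2^2-\langle v,\mathbf 1_{K_\tau}*v\rangle\bigr)\,d\tau.
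\]
The sections of $K_\tau$ at fixed $y$ are centered balls, and those at
fixed $z$ are centered intervals. Replace $v$ by $|v|$, and rearrange first
in $z$ and then in $y$. By the Riesz rearrangement inequality
\cite[Chapter~3]{LL} applied to pairs of sections, this does not increase
$\E_N$. The result is symmetric and equimeasurable with $|v|$. The same
operations map convex sets to convex sets, by the Brunn--Minkowski
inequality.

We may thus take a minimizing sequence of symmetric functions $u_j$ with
$\|u_j\|_2=1$ and $|\{u_j>0\}|\leq1$. It is bounded in $H^s$. The sections
of $\{u_j>0\}$ satisfy \eqref{eq:sections}, and those at fixed $z$ have
length at most $(\omega_d|z|^d)^{-1}$. The Euclidean Faber--Krahn
inequality on the sections gives
\[
 \int_{\{|y|>T\}}u_j^2\leq CT^{-2s/d},\qquad
 \int_{\{|z|>T\}}u_j^2\leq CT^{-2sd}.
\]
Hence a subsequence converges in $L^2$ and a.e. to a symmetric $u$ with
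$\|u\|_2=1$, $|\{u>0\}|\leq1$ and $\E_N(u)\leq\Lambda_N$. By \eqref{eq:FK},
$u$ is a symmetric minimizer. Given a symmetric optimal set $\Omega$, we
can choose the $u_j$ vanishing outside $\Omega$, and then $\{u>0\}=\Omega$ a.e.

Finally, take a minimizing sequence of symmetric convex bodies for
$\Lambda_N^{\rm conv}$, with half-lengths $\ell_j$ in $y$ and radii $R_j$ in $z$.
The bound on the eigenvalues keeps $\ell_j$ and $R_j$ away from zero. Each
body contains a double cone of volume $c\,\ell_jR_j^d$, so these numbers are
also bounded above. By Blaschke's theorem a subsequence converges to a
symmetric convex body $\Omega$. For each $\tau>0$ the bodies eventually lie
between $(1-\tau)\Omega$ and $(1+\tau)\Omega$, so volumes and eigenvalues
converge.
\end{proof}

\subsection{The model norm}\label{sec:model}

Fix $\sigma\in(0,1]$. The function $p_\sigma$ is the density of $U=(g,Z)$,
where $Z$ is a standard Gaussian vector in $\R^d$ and $g$ is an independent
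sum of a standard Gaussian variable and $\sigma g_0$. It is even and
log-concave. Ball's theorem \cite[Theorem~5]{Ball} states that for an even
log-concave probability density $p$ and $\alpha\geq1$, the function
$x\mapsto(\int_0^\infty r^{\alpha-1}p(rx)\,dr)^{-1/\alpha}$ is a norm.
Thus $N_\sigma$ is an invariant norm.

Until the proof of Theorem~\ref{thm:main} we write $\E$ and $\Lambda$ for
$\E_{N_\sigma}$ and $\Lambda_{N_\sigma}$. Define the averaging operators
\[
 E_tf(y)=\Ex f(y+tg),\qquad G_tf(z)=\Ex f(z+tZ),\qquad A_t=E_t\otimes G_t.
\]
The substitution $r=1/t$ in \eqref{eq:model} gives
\begin{equation}\label{eq:subordination}
 \E(v,\varphi)=\int_0^\infty\langle v-A_tv,\varphi\rangle\,\frac{dt}{t^{1+2s}}.
\end{equation}
The multiplier of $\E$ is therefore
\[
 m(\xi)=\int_0^\infty\left(1-\frac{e^{-t^2|\xi|^2/2}}{1+\sigma^2t^2\eta^2}\right)\frac{dt}{t^{1+2s}}.
\]
Let $\alpha_s=\int_0^\infty(1-e^{-t^2/2})t^{-1-2s}\,dt$. Using
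$e^{-a}\leq(1+a)^{-1}\leq1$ for $a\geq0$, we find
\begin{equation}\label{eq:symbol}
 \alpha_s|\xi|^{2s}\leq m(\xi)\leq(1+2\sigma^2)^s\alpha_s|\xi|^{2s}.
\end{equation}
Differentiation under the integral gives
\begin{equation}\label{eq:symbol-derivative}
 \eta\,\partial_\eta m(\xi)\asymp\eta^2|\xi|^{2s-2},
\end{equation}
since the differentiated integrand lies between
$t^2\eta^2e^{-3t^2|\xi|^2/2}$ and $3t^2\eta^2e^{-t^2|\xi|^2/2}$.

Let $\mu_d$ be the first eigenvalue of $\alpha_s(-\Delta)^s$ on the ball of
unit volume in $\R^d$. Lemma~\ref{lem:gauss} shows that, for $d\geq40$,
\begin{equation}\label{eq:overlap}
 \|G_tf\|_2\leq(1+t^2)^{-d/8}\|f\|_2
\end{equation}
whenever $f$ vanishes outside a centered ball of measure at most one, and that
\begin{equation}\label{eq:moments}
 \mu_d\asymp d^s,\qquad
 \int_0^\infty t^j(1+t^2)^{-d/8}\frac{dt}{t^{1+2s}}\les d^{s-j/2}\quad(j=2,4).
\end{equation}
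We assume $d\geq40$ from now on.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda\asymp d^s$ and $\Lambda\leq\mu_d(1+C/d)$.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol}, $\Lambda\geq\mu_n\ges d^s$. Let $\phi$ be the
normalized eigenfunction for $\mu_d$, and let $f(y)=\sqrt2\cos(\pi y)$ on
$(-\frac12,\frac12)$, extended by zero. Then $0\leq1-\langle f,E_tf\rangle\les t^2$.
By \eqref{eq:subordination}, \eqref{eq:overlap} and \eqref{eq:moments},
\[
 \Lambda\leq\E(f\otimes\phi)
 =\mu_d+\int_0^\infty\bigl(1-\langle f,E_tf\rangle\bigr)\langle\phi,G_t\phi\rangle\frac{dt}{t^{1+2s}}
 \leq\mu_d+Cd^{s-1}.\qedhere
\]
\end{proof}

\section{The shape of optimal sets}\label{sec:shape}

In this section $u$ is a symmetric minimizer for $N_\sigma$ and
$\Omega=\{u>0\}$. No convexity of $\Omega$ is assumed.

\subsection{A cylinder inside the optimal set}

\begin{lemma}\label{lem:cylinder}
There are $a,r\in(0,1)$, depending only on $s$, such that $u\geq1/2$ a.e. on
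\[
 \mathcal C=\{|y|<a,\ |z|<r\sqrt d\}.
\]
\end{lemma}

\begin{proof}
Let $\nu=(2\pi)^{-n}|\widehat u|^2\,d\xi$, which is a probability measure.
Applying \eqref{eq:FK} to $u(y/\tau,z)$ gives
\[
 \int m(\eta/\tau,\zeta)\,d\nu\geq\Lambda\tau^{-2s/n}\qquad(\tau>0),
\]
with equality at $\tau=1$. By \eqref{eq:symbol-derivative} we may
differentiate at this point, and we obtain
$\int\eta\,\partial_\eta m\,d\nu=2s\Lambda/n$. Together with
\eqref{eq:symbol} and Lemma~\ref{lem:Lambda}, this yields
\[
 \int|\xi|^{2s}\,d\nu\les d^s,\qquad
 \int\eta^2|\xi|^{2s-2}\,d\nu\les d^{s-1}.
\]
For $L,L'\geq1$ let $\Sigma=\{|\xi|^2\leq Ld,\ |\eta|\leq L'\}$. Chebyshev's
inequality gives $\nu(\Sigma^c)\les L^{-s}+L^{1-s}(L')^{-2}$. We choose
first $L$ and then $L'$ so that $\nu(\Sigma^c)\leq1/64$.

Define $u_1$ by $\widehat u_1=\widehat u\,\mathbf 1_\Sigma$, so that
$\|u-u_1\|_2\leq1/8$. By Fourier inversion in one group of variables and
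Cauchy--Schwarz,
\[
 \int_{\{|y|<a\}}u_1^2\leq\frac{2aL'}{\pi},\qquad
 \int_{\{|z|<r\sqrt d\}}u_1^2
 \leq\frac{\omega_d^2\,(r\sqrt L\,d)^d}{(2\pi)^d}\leq(er\sqrt L)^d.
\]
We fix $a$ and $r$ so that both bounds are at most $1/64$. Then each of
the sets $\{|y|<a\}$ and $\{|z|<r\sqrt d\}$ carries at most $1/16$ of the
mass of $u^2$. Since $|\Omega|=1$, the set $\{u\leq1/2\}$ carries at most
$1/4$. Hence $u>1/2$ on a subset of $\{|y|\geq a,\ |z|\geq r\sqrt d\}$ of
positive measure. The conclusion follows because $u$ is symmetric.
\end{proof}

\subsection{Exponential growth of the eigenfunction}

\begin{lemma}\label{lem:growth}
There is $\gamma=\gamma(s)>0$ such that, for $n$ large depending on $s$,
\begin{equation}\label{eq:growth}
 u\geq e^{\gamma n}\qquad\text{a.e. on }\{|y|<a/2,\ |z|<r\sqrt d/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\pi/(2a)$, and let $\beta>0$ be chosen below. Put
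\[
 f(y)=\cos(\omega y)\mathbf 1_{\{|y|<a\}},\qquad
 w(z)=e^{\beta(r^2d-|z|^2)/2},\qquad b(y,z)=f(y)\,(w(z)-1)_+.
\]
The function $b$ is Lipschitz and vanishes outside $\mathcal C$. Let
$D=\mathcal C\cap\{w>2\}$.

\emph{Step 1: $b$ is a subsolution in $D$.} For $|y|<a$ and $\ell\in\R$,
\[
 f(y+\ell)+f(y-\ell)\geq2\bigl(1-\omega^2\ell^2/2\bigr)f(y).
\]
This is clear if $\omega|\ell|\geq\sqrt2$. Otherwise $|y\pm\ell|<2a$, and it
follows from $f\geq\cos(\omega\,\cdot)$ on $(-3a,3a)$. Since $g$ is symmetric
and $\Ex g^2\leq3$, we get
\[
 E_tf\geq\bigl(1-\tfrac32\omega^2t^2\bigr)_+f.
\]
A Gaussian integral gives
$G_tw\geq(1+\beta t^2)^{-d/2}w\geq(1-\beta dt^2/2)\,w$. Where $w>2$ we have
$w\leq2(w-1)$, and thus
\[
 G_t(w-1)_+\geq(G_tw-1)_+\geq(1-\beta dt^2)_+\,(w-1).
\]
With $\Gamma=\beta d+\frac32\omega^2$, these bounds give
$b-A_tb\leq\min\{1,\Gamma t^2\}\,b$ in $D$. By \eqref{eq:subordination},
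every nonnegative $v\in H^s(\R^n)$ vanishing outside $D$ satisfies
\begin{equation}\label{eq:subsolution}
 \E(b,v)\leq\frac{\Gamma^s}{2s(1-s)}\int bv\leq\Lambda\int bv.
\end{equation}
The last inequality holds by Lemma~\ref{lem:Lambda}, if $\beta=\beta(s)$ is
small and $n$ is large.

\emph{Step 2: comparison.} Let $v=(b/2-u)_+$. On $\mathcal C\setminus D$ we
have $b\leq1\leq2u$, so $v$ vanishes outside $D$. By \eqref{eq:EL} and
\eqref{eq:subsolution},
\[
 \E(v)\leq\E(b/2-u,v)\leq\Lambda\int(b/2-u)\,v=\Lambda\|v\|_2^2.
\]
Since $|D|<|\mathcal C|\leq|\Omega|=1$, inequality \eqref{eq:FK} forces
$v=0$. On the cylinder in \eqref{eq:growth} we therefore have
$u\geq b/2\geq2^{-3/2}(e^{3\beta r^2d/8}-1)$. This proves the lemma with
$\gamma=\beta r^2/4$.
\end{proof}

\subsection{The length of the optimal set}

The exponential tail of $g$ is used only in the next proof.

\begin{proposition}\label{prop:length}
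Let $\delta=\gamma\sigma r/32$. For $n$ large depending on $s$ and $\sigma$,
we have $|\Omega\cap\{|y|>\delta n\}|>0$.
\end{proposition}

\begin{proof}
Here constants may also depend on $\sigma$. Suppose that $u=0$ a.e. on
$\{|y|>\delta n\}$. Let $\rho=r\sqrt d/4$ and
\[
 Q=\{\delta n<y<\delta n+1,\ |z|<\rho\},\qquad
 \psi=\sin\bigl(\pi(y-\delta n)\bigr)\left(1-\frac{|z|^2}{\rho^2}\right)\mathbf 1_Q.
\]
By \eqref{eq:parabola}, \eqref{eq:symbol} and the interpolation inequality
$\E_s(\psi)\leq\|\nabla\psi\|_2^{2s}\|\psi\|_2^{2-2s}$,
\begin{equation}\label{eq:psi}
 \int\psi\geq\frac{|Q|}{d+2},\qquad \E(\psi)\les d^s|Q|.
\end{equation}

Since $u\psi=0$, formula \eqref{eq:subordination} gives
$\E(u,\psi)=-\int F\psi$, where $F=\int_0^\infty A_tu\;t^{-1-2s}\,dt$ on $Q$.
Let $(y,z)\in Q$ and $t\in[r/16,r/8]$. If $|Z|\leq2\sqrt d$, which has
probability at least $3/4$, then $|z+tZ|<r\sqrt d/2$. The density of $g$ is
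at least $ce^{-|\cdot|/\sigma}$, so
\[
 \Pb(|y+tg|<a/2)\geq c\exp\left(-\frac{16\,\delta n}{\sigma r}\right)=ce^{-\gamma n/2}.
\]
Lemma~\ref{lem:growth} now yields
\begin{equation}\label{eq:source}
 F\geq ce^{\gamma n/2}\qquad\text{on }Q.
\end{equation}

Consider $u+\tau\psi$ with $\tau=\int F\psi/\E(\psi)$. Its $L^2$ norm is at
least one and its support has measure $1+|Q|$. By \eqref{eq:FK},
\[
 \Lambda-\frac{(\int F\psi)^2}{\E(\psi)}=\E(u+\tau\psi)
 \geq\Lambda(1+|Q|)^{-2s/n}\geq\Lambda(1-|Q|).
\]
Hence $(\int F\psi)^2\leq\Lambda|Q|\,\E(\psi)$. Inserting \eqref{eq:psi} and
\eqref{eq:source}, the factor $|Q|^2$ cancels and we obtain
$e^{\gamma n}\les d^{2+2s}$. This is false for large $n$.
\end{proof}

\subsection{Decay of the volume}

For $T>0$ set
\[
 W(T)=\int_{\{|y|>T\}}u^2,\qquad V(T)=|\Omega\cap\{|y|>T\}|.
\]

\begin{lemma}\label{lem:cutoff}
Let $T\geq2$ and $\chi(y)=\min\{1,(|y|-T)_+\}$. There is a number $\mathcal R$
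such that
\begin{equation}\label{eq:cutoff}
 \E(\chi u)=\Lambda\|\chi u\|_2^2+\mathcal R,\qquad
 \E((1-\chi)u)=\Lambda\|(1-\chi)u\|_2^2+\mathcal R,
\end{equation}
and
\begin{equation}\label{eq:cutoff-error}
 0\leq\mathcal R\les d^{s-1}\left(W(T-1)+\frac1d\right).
\end{equation}
\end{lemma}

\begin{proof}
As in \cite[Lemma~4.1]{GNR}, expanding the squares shows that
$\E(\chi u)=\E(u,\chi^2u)+\mathcal R$, where in our notation
\[
 \mathcal R=\frac12\int_0^\infty\Ex\int_\R\bigl(\chi(y)-\chi(y+tg)\bigr)^2
 \bigl\langle u(y,\cdot),G_tu(y+tg,\cdot)\bigr\rangle\,dy\,\frac{dt}{t^{1+2s}}.
\]
This expression is unchanged when $\chi$ is replaced by $1-\chi$. Thus
\eqref{eq:cutoff} follows from \eqref{eq:EL}.

The integrand vanishes unless $|y|>T$ or $|y+tg|>T$. In that case, by
\eqref{eq:sections}, one of the two sections of $u$ vanishes outside a
centered ball of measure at most one. Since $G_t$ is self-adjoint,
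\eqref{eq:overlap} bounds the scalar product by
\[
 (1+t^2)^{-d/8}\,\|u(y,\cdot)\|_2\,\|u(y+tg,\cdot)\|_2.
\]
If $|tg|\leq1$, both $|y|$ and $|y+tg|$ exceed $T-1$. By Cauchy--Schwarz the
integral in $y$ is then at most $(1+t^2)^{-d/8}t^2g^2W(T-1)$. If $|tg|>1$, it
is at most $(1+t^2)^{-d/8}t^4g^4$. As $\Ex g^4\les1$, estimate
\eqref{eq:cutoff-error} follows from \eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{prop:decay}
For every $M\geq1$ there are $T\geq1$ and $n_0$, depending only on $s$ and
$M$, such that $V(T)\leq e^{-MT}$ for $n\geq n_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: decay of the eigenfunction.} Let $T\geq2$. By
\eqref{eq:sections}, the sections of $\chi u$ are supported in sets of
measure at most $1/(2T)$. We use $m(\xi)\geq\alpha_s|\zeta|^{2s}$ and the
Euclidean Faber--Krahn inequality in $\R^d$ to get
\[
 \E(\chi u)\geq\mu_d(2T)^{2s/d}\|\chi u\|_2^2
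 \geq\mu_d\left(1+\frac{2s}d\log(2T)\right)\|\chi u\|_2^2.
\]
We compare this with \eqref{eq:cutoff}. By Lemma~\ref{lem:Lambda},
\eqref{eq:moments} and \eqref{eq:cutoff-error},
\[
 \bigl(2s\log(2T)-C\bigr)\|\chi u\|_2^2\leq C\left(W(T-1)+\frac1d\right).
\]
Let $\theta=e^{-4M}$. Since $\|\chi u\|_2^2\geq W(T+1)$, there is
$T_0=T_0(s,M)\geq2$ such that
\[
 W(T+1)\leq\theta\left(W(T-1)+\frac1d\right)\qquad\text{for }T\geq T_0.
\]
Induction gives
\begin{equation}\label{eq:W}
 W(T_0+2j-1)\leq\theta^j+\frac1d\qquad(j\geq0).
\end{equation}

\emph{Step 2: decay of the volume.} The support of $(1-\chi)u$ has measure
at most $1-V(T+1)$. By \eqref{eq:FK} and \eqref{eq:cutoff},
\[
 \frac{2s}n\,\Lambda\,V(T+1)\,\|(1-\chi)u\|_2^2\leq\mathcal R.
\]
Take $T=T_0+2j$ with $j\geq1$. Then
$\|(1-\chi)u\|_2^2\geq1-W(T)\geq1/2$ by \eqref{eq:W}. Using
\eqref{eq:cutoff-error} and \eqref{eq:W}, we find
\[
 V(T_0+2j+1)\leq C\left(e^{-4Mj}+\frac1d\right).
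\]
Choose first $j$ and then $n_0$ so that the right-hand side is at most
$e^{-M(T_0+2j+1)}$ for $n\geq n_0$.
\end{proof}

\subsection{Failure of convexity}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Lemma~\ref{lem:existence}, the two properties in \eqref{eq:shape} are
Propositions~\ref{prop:length} and~\ref{prop:decay}. We apply them with
$M=3/\delta$, and assume in addition that $\delta n\geq2T$.

Let $K$ be the closed convex hull of $\Omega$. We may assume that
$|K|<\infty$, so that $K$ is a symmetric convex body. Its half-length $\ell$
in the $y$ direction is at least $\delta n$. The homothety with center
$(\ell,0)\in K$ and ratio $1-T/\ell$ maps $K\cap\{y\geq0\}$ into
$K\cap\{y\geq T\}$. By symmetry,
\[
 |K\cap\{|y|>T\}|\geq\left(1-\frac T{\delta n}\right)^n|K|\geq e^{-2T/\delta}.
\]
Therefore
\[
 |K|\geq|\Omega\cap\{|y|\leq T\}|+|K\cap\{|y|>T\}|
 \geq1-e^{-3T/\delta}+e^{-2T/\delta}.
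\]
The right-hand side is larger than one and does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\sigma$ with $(1+2\sigma^2)^s<1+\eps$, and take $n$ so large that
the last assertion of Theorem~\ref{thm:shape} holds. If
$\Lambda_{N_\sigma}^{\rm conv}=\Lambda_{N_\sigma}$, Lemma~\ref{lem:existence}
would give a symmetric optimal set which is convex. This is impossible, so
\eqref{eq:gap} holds for $N_\sigma$.

Now fix $n$. The regularization of support functions in
\cite[Section~3.4]{Sch} commutes with orthogonal maps. Applying it to
$N_\sigma$ and adding a small multiple of the Euclidean norm, we obtain
invariant norms $N_j$ with smooth uniformly convex unit balls, such that
$N_j/N_\sigma\to1$ uniformly. Then $\E_{N_j}(v)/\E_{N_\sigma}(v)\to1$
uniformly in $v\neq0$. For $j$ large, \eqref{eq:gap} holds for $N_j$, and by
\eqref{eq:symbol} a constant multiple of $N_j$ also satisfies
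\eqref{eq:close}. Optimal sets exist by Lemma~\ref{lem:existence}.
\end{proof}

\section{Sums of one-dimensional fractional Laplacians}\label{sec:cyl}

In this section $\E=\sum_{i=1}^n\E_i$, where $\E_i$ has multiplier
$|\xi_i|^{2s}$. Thus $\E_i(v)$ is the integral of $[\,\cdot\,]^2$ over the
restrictions of $v$ to the lines parallel to $e_i$. Steiner symmetrization
in the direction $e_i$ does not increase $\E_i$, by the fractional
P\'olya--Szeg\H{o} inequality. It does not increase $\E_j$ for $j\neq i$,
because rearrangement is a contraction in $L^2$. We may therefore restrict
to nonnegative functions which are nonincreasing functions of each $|x_i|$.
For a minimizing sequence of such functions, \eqref{eq:sections} holds in
every coordinate direction. The compactness argument of
Lemma~\ref{lem:existence} then shows that optimal sets exist.

Fix $q>2$ such that $\vartheta=(q-2)/(2qs)<1$. We use the one-dimensional
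Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \|f\|_q\les[f]^\vartheta\|f\|_2^{1-\vartheta}.
\end{equation}
If $\|f\|_2=1$, Jensen's inequality and \eqref{eq:GN} give
\begin{equation}\label{eq:h-lower}
 h(f)\geq-\frac{2q}{q-2}\log\|f\|_q\geq-\frac1s\log[f]-C.
\end{equation}
Hence $\kappa_s>0$. For $f$ admissible in \eqref{eq:kappa} we define the deficit
\[
 \mathscr D(f)=\log\frac{[f]^2e^{2sh(f)}}{\kappa_s}\geq0.
\]

\subsection{The Faber--Krahn constant in high dimension}

Let $v\in H^s(\R^n)$ have compact support, with $\|v\|_2=1$ and
$|\{v\neq0\}|\leq1$. Let $X$ be a random point with density $v^2$. Its
entropy $H(X)=-\int v^2\log v^2$ is at most zero. Denote by $f_i$ the
restriction of $v$ to the line through $X$ parallel to $e_i$, normalized in
$L^2(\R)$. Then $f_i^2$ is the conditional density of $X_i$ given the other
coordinates, and $\E_i(v)=\Ex[f_i]^2$. Let $J$ be uniform in $\{1,\dots,n\}$
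and independent of $X$, and put $F=f_J$.

\begin{lemma}\label{lem:tensor}
With this notation,
\begin{equation}\label{eq:tensor}
 \frac{\E(v)}n=\Ex[F]^2\geq\kappa_s\exp\left(\Ex\,\mathscr D(F)-\frac{2s}nH(X)\right).
\end{equation}
Moreover, $\Lambda_n\geq n\kappa_s$ and $\Lambda_n/n\to\kappa_s$.
\end{lemma}

\begin{proof}
The variables $h(f_i)$ are bounded above because $v$ has compact support,
and are integrable by \eqref{eq:h-lower}. The chain rule for entropy, and
the fact that conditioning decreases entropy \cite[Chapter~8]{CT}, give
Han's inequality
\[
 \sum_i\Ex\,h(f_i)=\sum_iH\bigl(X_i\mid(X_j)_{j\neq i}\bigr)
 \leq\sum_iH\bigl(X_i\mid(X_j)_{j<i}\bigr)=H(X).
\]
Since $[F]^2=\kappa_s\exp(\mathscr D(F)-2sh(F))$, Jensen's inequality proves
\eqref{eq:tensor}. Cutting off at infinity removes the assumption of compact
support, so $\Lambda_n\geq n\kappa_s$.

For the upper bound, take a nonnegative function in $C_c^\infty(\R)$ which is
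almost optimal in \eqref{eq:kappa}. Add a small multiple of $e^{-|x|}$ and
normalize. We obtain $f>0$ with $[f]^2e^{2sh(f)}$ as close to $\kappa_s$ as
we wish. The function $\phi=-\log f^2$ is Lipschitz and has finite variance
under $f^2\,dx$. In the rest of the proof constants may depend on $f$. Set
\[
 \Phi(x)=\prod_if(x_i),\qquad S(x)=\sum_i\phi(x_i)-nh(f),\qquad
 v=\Phi\,\min\bigl\{1,(2-n^{-3/4}S)_+\bigr\}.
\]
By Chebyshev's inequality, $\|v\|_2\to1$. On $\{v\neq0\}$ we have
$\Phi^2\geq\exp(-nh(f)-2n^{3/4})$, so this set has measure at most
$\exp(nh(f)+2n^{3/4})$. Finally,
\[
 |v(x+te_i)-v(x)|\leq|\Phi(x+te_i)-\Phi(x)|+\Phi(x)\min\{1,Cn^{-3/4}|t|\},
\]
which gives $\E_i(v)^{1/2}\leq[f]+Cn^{-3s/4}$. By scaling,
$\limsup_n\Lambda_n/n\leq[f]^2e^{2sh(f)}$.
\end{proof}

\subsection{Tails of almost extremal functions}

\begin{lemma}\label{lem:tails}
For every $M>0$ there are $R_0,\tau>0$, depending only on $s$ and $M$, with
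the following property. Let $f\geq0$ be admissible in \eqref{eq:kappa}, even,
and nonincreasing on $(0,\infty)$, with $[f]^2\leq M$. If $R\geq R_0$ and
$\mathscr D(f)<\tau R^{-7}$, then
\[
 \int_{\{|x|>R\}}f^2>R^{-8}.
\]
\end{lemma}

\begin{proof}
Constants may depend on $M$. Put $\epsilon=R^{-4}$ and suppose that
$\int_{\{|x|>R\}}f^2\leq\epsilon^2$. Let $\psi\geq0$ be the translate by $2R$
of a fixed nonzero smooth function supported in $[0,1]$. We test
\eqref{eq:kappa} with $\tilde f=f+\epsilon\psi$.

We have $\int_{-R}^Rf^2\geq1/2$, and $\|f\|_q\leq C$ by \eqref{eq:GN}.
H\"older's inequality gives $\int_{-R}^Rf\geq c$. On $[-R,R]$ we have
$(-\partial^2)^s\psi\leq-cR^{-1-2s}\leq-cR^{-3}$. The integral of
$f\,(-\partial^2)^s\psi$ over $\{|x|>R\}$ is at most $C\epsilon$, by
Cauchy--Schwarz. Hence, for $R$ large,
\begin{equation}\label{eq:energy-gain}
 [\tilde f]^2\leq[f]^2-c\epsilon R^{-3}+C\epsilon^2\leq[f]^2(1-cR^{-7}).
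\end{equation}

The functions $f$ and $\tilde f$ differ only on $I=[2R,2R+1]$. There
$f\leq1$ by monotonicity, so $-\int_If^2\log f^2\geq0$. Also
$\int_I\tilde f^2\leq C\epsilon^2$, so Jensen's inequality gives
$-\int_I\tilde f^2\log\tilde f^2\leq C\epsilon^2\log(1/\epsilon)$. Finally,
$1\leq\|\tilde f\|_2^2\leq1+C\epsilon^2$, and $h(f)\geq-C$ by
\eqref{eq:h-lower}. It follows that
\[
 h\bigl(\tilde f/\|\tilde f\|_2\bigr)\leq h(f)+CR^{-8}\log R.
\]
Together with \eqref{eq:energy-gain}, this gives
\[
 0\leq\mathscr D\bigl(\tilde f/\|\tilde f\|_2\bigr)
 \leq\mathscr D(f)-cR^{-7}+CR^{-8}\log R.
\]
For $R$ large we conclude that $\mathscr D(f)\geq cR^{-7}/2$.
\end{proof}

\subsection{Tails inside convex bodies}

A convex body is \emph{unconditional} if it is symmetric with respect to
every coordinate hyperplane. The first step in the next proof is the
argument of \cite{BN}.

\begin{lemma}\label{lem:BN}
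Let $\Omega$ be an unconditional convex body with $|\Omega|=1$, and put
$b_i=2\mathcal H^{n-1}(\Omega\cap e_i^\perp)$. Let $X$ be a random point of
$\Omega$ with finite entropy. For every $R\geq0$ and
$I\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:BN}
 \frac12\sum_{i\in I}b_i\,\Ex(|X_i|-R)_+\leq-H(X)+\sum_{i\in I}e^{-b_iR}.
\end{equation}
Moreover, $\sum_i\log b_i\geq0$.
\end{lemma}

\begin{proof}
Let $Y$ be uniform in $\Omega$. For $\alpha\in[0,\infty)^n$ put
$P(\alpha)=\Pb(|Y_i|\geq\alpha_i\text{ for all }i)$. By the Brunn--Minkowski
inequality applied to the sets $\Omega\cap\{x_i\geq\alpha_i\text{ for all }i\}$,
the function $P^{1/n}$ is concave where it is positive. The density of $|Y_i|$
at zero is $b_i$, so $P(t\alpha)=1-t\sum_ib_i\alpha_i+o(t)$ as $t\downarrow0$.
Hence
\[
 P(\alpha)\leq\Bigl(1-\frac1n\sum_ib_i\alpha_i\Bigr)_+^n
 \leq\prod_ie^{-b_i\alpha_i}.
\]
A nonnegative nondecreasing function on $[0,\infty)$ is a positive mixture of
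indicators of half-lines. The expectation of a product of such functions of
the $|Y_i|$ is therefore at most its value for independent exponential
variables with rates $b_i$. In particular,
\[
 \Ex\exp\Bigl(\frac12\sum_{i\in I}b_i(|Y_i|-R)_+\Bigr)
 \leq\prod_{i\in I}\bigl(1+e^{-b_iR}\bigr).
\]
The relative entropy of $X$ with respect to $Y$ is $-H(X)$. Thus
\eqref{eq:BN} follows from the Gibbs inequality
$\Ex\,\Psi(X)\leq-H(X)+\log\Ex\,e^{\Psi(Y)}$.

The section $\Omega\cap e_i^\perp$ is also the projection of $\Omega$ onto
$e_i^\perp$. The last assertion follows from the Loomis--Whitney inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
By Lemma~\ref{lem:tensor}, only the last inequality in \eqref{eq:cyl} and
the bound on the convex hull remain. Suppose that
$\Lambda_n^{\rm conv}/n\to\kappa_s$ along a subsequence. After Steiner
symmetrization, we find unconditional convex bodies $\Omega$ of volume one
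and functions $v\geq0$ vanishing outside $\Omega$, nonincreasing in each
$|x_i|$, with $\|v\|_2=1$ and $\E(v)/n\to\kappa_s$. By \eqref{eq:tensor},
\begin{equation}\label{eq:saturation}
 \Ex\,\mathscr D(F)\to0,\qquad \frac{H(X)}n\to0,\qquad
 \Ex[F]^2\leq2\kappa_s\quad\text{for $n$ large}.
\end{equation}

\emph{Step 1: most of the $b_i$ are bounded below.} With $R=0$, estimate
\eqref{eq:BN} gives $\sum_ib_i\Ex|X_i|\les n$. Applying H\"older's inequality
and \eqref{eq:GN} to $f_i$, and then Jensen's inequality, we get
\[
 \Pb(|X_i|\leq\rho)\les\bigl(\rho^{2s}\E_i(v)\bigr)^\vartheta\qquad(\rho>0).
\]
For $\rho=2\Ex|X_i|$ the left-hand side is at least $1/2$. Hence
$\Ex|X_i|\ges\E_i(v)^{-1/(2s)}$, and
\[
 \sum_i(\log b_i)_+\leq\sum_i\bigl(b_i\Ex|X_i|+C+C\E_i(v)\bigr)\les n.
\]
Since $\sum_i\log b_i\geq0$, we also have $\sum_i(\log b_i)_-\les n$. Thus
there is $b=b(s)>0$ such that $I=\{i:b_i\geq b\}$ has at least $7n/8$ elements.

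\emph{Step 2: comparison of the tails.} Let $R_0,\tau$ be given by
Lemma~\ref{lem:tails} for $M=16\kappa_s$, and fix $R\geq R_0$. By
\eqref{eq:saturation} and Markov's inequality, for $n$ large the event
\[
 J\in I,\qquad [F]^2\leq M,\qquad \mathscr D(F)<\tau(2R)^{-7}
\]
has probability at least $1/2$. It depends only on $J$ and on the
coordinates other than $X_J$. Given these, $X_J$ has density $F^2$. Applying
Lemma~\ref{lem:tails} with $2R$ in place of $R$, we obtain
\[
 \frac1n\sum_{i\in I}\Ex(|X_i|-R)_+\geq\frac12\,R\,(2R)^{-8}.
\]
We insert this in \eqref{eq:BN}, divide by $n$, and let $n\to\infty$. The
result is
\[
 2^{-10}\,b\,R^{-7}\leq e^{-bR},
\]
which is false for large $R$. This proves \eqref{eq:cyl}.

Finally, let $\Omega$ be optimal, and suppose that its convex hull has finite
measure. By monotonicity and scaling,
$\Lambda_n\geq\Lambda_n^{\rm conv}|\conv\Omega|^{-2s/n}$. Thus
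$|\conv\Omega|\geq(\Lambda_n^{\rm conv}/\Lambda_n)^{n/(2s)}$, and
\eqref{eq:cyl} concludes the proof.
\end{proof}

\appendix

\section{Gaussian estimates on balls}\label{app:gauss}

For $\rho>0$ let $\psi_\rho(z)=(1-|z|^2/\rho^2)_+$ on $\R^d$. Polar
integration gives
\begin{equation}\label{eq:parabola}
 \int\psi_\rho=\frac{2}{d+2}\,|B_\rho|,\qquad
 \frac{\|\nabla\psi_\rho\|_2^2}{\|\psi_\rho\|_2^2}=\frac{d(d+4)}{2\rho^2}.
\end{equation}

\begin{lemma}\label{lem:gauss}
Estimates \eqref{eq:overlap} and \eqref{eq:moments} hold for $d\geq40$.
\end{lemma}

\begin{proof}
\emph{The overlap estimate.} The centered ball of radius $\sqrt d/2$ contains
a unit cube. Hence a centered ball $B$ of measure at most one is contained in
it. For $w(z)=e^{-|z|^2/2}$ and $z\in B$,
\[
 \frac{G_tw(z)}{w(z)}=(1+t^2)^{-d/2}\exp\left(\frac{t^2|z|^2}{2(1+t^2)}\right)
 \leq(1+t^2)^{-d/4},
\]
where we used $t^2/(1+t^2)\leq\log(1+t^2)$. By the Schur test,
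$\langle f,G_tf\rangle\leq(1+t^2)^{-d/4}\|f\|_2^2$ for $f$ vanishing outside
$B$. Since $\|G_tf\|_2^2=\langle f,G_{\sqrt2t}f\rangle$, this proves
\eqref{eq:overlap}.

\emph{The integrals.} The integral in \eqref{eq:moments} equals
\[
 \frac{\Gamma(j/2-s)\,\Gamma(d/8-j/2+s)}{2\,\Gamma(d/8)}\asymp d^{s-j/2}.
\]

\emph{The eigenvalue of the ball.} Let $\phi$ be the normalized eigenfunction
for $\mu_d$. By \eqref{eq:overlap},
\[
 \mu_d=\int_0^\infty\bigl(1-\langle\phi,G_t\phi\rangle\bigr)\frac{dt}{t^{1+2s}}
 \geq\bigl(1-2^{-1/8}\bigr)\int_{d^{-1/2}}^\infty\frac{dt}{t^{1+2s}}\ges d^s.
\]
The ball of unit volume has radius $\rho\geq\sqrt{d/(2\pi e)}$. Testing with
$\psi_\rho$ and using
$\E_s(\psi_\rho)\leq\|\nabla\psi_\rho\|_2^{2s}\|\psi_\rho\|_2^{2-2s}$ together
with \eqref{eq:parabola}, we get $\mu_d\les d^s$.
\end{proof}

\end{document}
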